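\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal rates for independence testing at every confidence level\\
via trimmed $U$-statistic permutation tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berrett, Kontoyiannis and Samworth bounded the minimax $L^2$ separation radius of
independence testing in an arbitrary orthonormal product basis. Their bound is polynomial
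in the reciprocals of the error probabilities $\alpha$ and $\beta$, and we show that for
their test a polynomial dependence on $1/\beta$ is unavoidable. We construct a different
permutation test for which, with $m$ basis functions and bounded densities, the variance
term in the squared separation is of order $\{(mL)^{1/2}+L\}/n$, where
$L=\log\{1/(\alpha\beta)\}$. No assumption is made on the basis or on the relative sizes
of $m$, $L$ and $n$; the underlying power bound uses only second moments. For anisotropic
Sobolev alternatives we prove a matching lower bound. This determines the minimax radius
simultaneously in the sample size, both error probabilities, the Sobolev radius and a
bound on the joint and product densities, which may be infinite. Finally, we obtain an
exactly valid adaptive test that loses only a factor $(\log\log n)^{1/2}$ in sample size,
and show that this loss is necessary.
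\end{abstract}

\section{Introduction}

The sample size needed to detect dependence is governed by the strength of the dependence,
by its complexity, and by the error probabilities that one will tolerate. Minimax theory
usually treats the last of these as constants. They cease to be constants as soon as many
tests are run together, whether on many pairs of variables or with many tuning parameters
on a single pair.

\citet{BKS}, henceforth BKS, developed a general theory for the squared $L^2$ distance
$D(f)$ between a joint density and the product of its marginals. Their $U$-statistic
permutation (USP) test estimates the part of $D(f)$ carried by a set $\M$ of basis
functions. The proof of their main result (their Theorem~2) shows that, for densities
bounded by $A$, the test has Type~I and Type~II errors at most $\alpha$ and $\beta$ once
$D(f)$ exceeds a constant multiple of a truncation bias plus
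\begin{equation}\label{Eq:BKS}
 \frac{\min(\|h\|_\infty,A^4|\M|^{1/2})}{n(\alpha\beta)^{1/2}}+\frac{A^2}{n\alpha\beta},
\end{equation}
where $h$ is the kernel of the $U$-statistic. Their test that adapts to unknown anisotropic
Sobolev smoothness loses a factor $\log n$ in sample size.

Related work reduces the dependence on $\alpha$ for particular statistics. \citet{ALMM}
treat Gaussian kernels with oracle quantiles, \citet{KBW} treat binned permutation tests,
and \citet{SKGG} treat kernel tests calibrated by swapping within pairs. In these results
the null standard deviation, which plays the role of $|\M|^{1/2}/n$, is multiplied by at
least a full factor $\log(1/\alpha)$. Adaptation accordingly costs $\log\log n$, and the
dependence on $\beta$ remains polynomial. \citet{Schrab} surveys rates for kernel tests in
which both errors enter logarithmically, and \citet{KS} obtain sharp rates when the
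separation is measured in the metric of a bounded kernel. Exponential inequalities for
general permuted $U$-statistics have been proved by \citet{ZXDH}.

The benchmark that one would like to reach comes from the Gaussian sequence model. There
the variance term is $\{(|\M|L)^{1/2}+L\}/n$ with $L:=\log\{1/(\alpha\beta)\}$, and
adaptation costs $(\log\log n)^{1/2}$ \citep{Spokoiny}. See \citet{Ingster00} for
adaptive goodness-of-fit testing, \citet{Yode} for an asymptotic treatment of independence
testing with smooth densities and vanishing level, \citet{DGKPP} for discrete problems in
total variation, and \citet{Kim26} for minimax testing with prescribed small errors.

In this paper we reach this benchmark in the full generality of BKS, with a test whose
level is guaranteed in finite samples under every product distribution. We replace
\eqref{Eq:BKS} by
\[
 \frac{\min(\|h\|_\infty,A^2|\M|^{1/2})L^{1/2}}{n}+\frac{A^2L}{n}.
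\]
The difficulty is that a general basis has only second moments, so the USP statistic
need not concentrate; indeed, Proposition~\ref{Prop:USP} shows that the USP test does not
have this property. Section~\ref{Sec:Upper} introduces our test, gives a power bound for
each individual alternative (Theorem~\ref{Thm:Power}), and deduces the minimax bound
(Theorem~\ref{Thm:Upper}). Section~\ref{Sec:Adapt} treats adaptation.
Section~\ref{Sec:Lower} shows that, in discrete and Sobolev problems, the resulting rates
are optimal in all of their parameters. Limitations are discussed in
Section~\ref{Sec:Disc}, and the proofs are in Sections~\ref{Sec:Proofs} and~\ref{Sec:Aux}.

Several ingredients are borrowed. The reduction to sign changes by swapping within pairs is
from \citet{KBW} and \citet{SKGG}. Block averaging is the median-of-means device, applied
to $U$-statistics by \citet{JL}; a median over blocks would, however, give
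$|\M|^{1/2}L/n$. Bounding a number of bad blocks by symmetrisation and bounded differences
follows \citet{LM} and \citet{Hopkins}. Grothendieck's factorisation was used to
regularise random matrices by \citet{LLV}. Our trimming rule is a variant of the spectral
filters of \citet{AJKSZ} and \citet{CHLLN}. The contribution is to combine these into an
exact randomisation test with the Gaussian detection threshold under second moments alone.

\medskip
\emph{Notation:} We put $[n]:=\{1,\ldots,n\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide
universal constants, and subscripts list any parameters on which they may depend. We write
$\|\cdot\|_\op$ and $\|\cdot\|_\Fr$ for the operator and Hilbert--Schmidt norms, and
$\preceq$ for the positive semi-definite order. For a $K\times K$ matrix $R$, we let
$\|R\|_{\infty\to1}:=\max_{x,y\in[-1,1]^K}x^TRy$, and $R_{ST}$ is the submatrix with rows
in $S$ and columns in $T$. Our conventions are $\inf\emptyset=\infty$ and
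$0\cdot\infty=0$. Throughout, $\alpha,\beta>0$ satisfy $\alpha+\beta<1$, so that
$L=\log\{1/(\alpha\beta)\}>1$.

\section{Problem set-up and preliminaries}

We work in the framework of BKS. Let $\mu=\mu_X\otimes\mu_Y$ be a product of separable,
$\sigma$-finite measures on $\mathcal X\times\mathcal Y$. Fix orthonormal bases
$(p_j^X)_{j\in\mathcal J}$ of $L^2(\mu_X)$ and $(p_k^Y)_{k\in\mathcal K}$ of $L^2(\mu_Y)$,
and put $p_{jk}:=p_j^X\otimes p_k^Y$. Let $\F$ be the set of densities that are square
integrable and have square integrable marginals $f_X,f_Y$. For $f\in\F$, write
$\Delta_f:=f-f_X\otimes f_Y$ and $\delta_{jk}:=\int\Delta_fp_{jk}\,d\mu$. Given
$\M\subseteq\mathcal J\times\mathcal K$ and weights $\theta_{jk}\in[0,\infty]$, define
\[
 D(f):=\sum_{j,k}\delta_{jk}^2,\quad
 D_\M(f):=\sum_{(j,k)\in\M}\delta_{jk}^2,\quad
 S_\theta(f):=\sum_{j,k}\theta_{jk}^2\delta_{jk}^2,\quad
 \theta_\M:=\inf_{(j,k)\notin\M}\theta_{jk}.
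\]
For $\xi=(\theta,r,A)$ with $r>0$ and $A\in(0,\infty]$, we consider the alternatives
\begin{align*}
 \F_\xi(\rho)&:=\bigl\{f\in\F:D(f)\ge\rho^2,\ S_\theta(f)\le r^2,\
   \max(\|f\|_\infty,\|f_X\|_\infty,\|f_Y\|_\infty)\le A\bigr\},\\
 \F^\circ_\xi(\rho)&:=\bigl\{f\in\F:D(f)\ge\rho^2,\ S_\theta(f)\le r^2,\
   \max(\|f\|_\infty,\|f_X\|_\infty\|f_Y\|_\infty)\le A\bigr\}.
\end{align*}
The first class is that of BKS. The second puts the same bound on the two densities being
compared, and is more convenient for tracking $A$. For $A\ge1$ we have
$\F_{(\theta,r,A)}(\rho)\subseteq\F^\circ_{(\theta,r,A^2)}(\rho)$. If $\mu_X$ and $\mu_Y$
are probability measures, then also $\F_\xi^\circ(\rho)\subseteq\F_\xi(\rho)$.

We observe independent and identically distributed pairs $Z_i=(X_i,Y_i)$, $i\in[n]$. Let
$\Psi(\alpha)$ be the set of randomised tests that reject with probability at most $\alpha$
under every product distribution. The minimax separation radius is
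\[
 \rho^*(n,\alpha,\beta,\xi):=\inf\Bigl\{\rho>0:
 \inf_{\psi\in\Psi(\alpha)}\sup_{f\in\F_\xi(\rho)}\E_f(1-\psi)\le\beta\Bigr\},
\]
where the supremum over an empty class is zero. We define $\rho^\circ(n,\alpha,\beta,\xi)$
in the same way from $\F_\xi^\circ(\rho)$.

For $z=(x,y)$ and $z'=(x',y')$, let
\[
 v(z,z'):=\tfrac12\Bigl(\{p_j^X(x)-p_j^X(x')\}\{p_k^Y(y)-p_k^Y(y')\}\Bigr)_{(j,k)\in\M},
 \qquad \kappa_\M:=\sup_{z,z'}\|v(z,z')\|^2,
\]
with the norm of $\ell^2(\M)$. We call $\M$ \emph{admissible} if it is finite or
$\kappa_\M<\infty$. The vector $V:=v(Z_1,Z_2)$ has mean
$\delta:=(\delta_{jk})_{(j,k)\in\M}$, and changes sign when $Y_1$ and $Y_2$ are exchanged.
When $\E_f\|V\|^2<\infty$, we write $\Sigma:=\E_f(V\otimes V)$ for its second moment
operator. Note that $\|\Sigma\|_\op\ge\|\delta\|^2=D_\M(f)$.

The USP statistic $\hat D_n$ is the average of
$\langle v(Z_{i_1},Z_{i_2}),v(Z_{i_3},Z_{i_4})\rangle$ over distinct $i_1,\ldots,i_4$. BKS
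write it with the following kernel, which has the same symmetrisation:
\[
 h(z_1,\ldots,z_4):=\sum_{(j,k)\in\M}\bigl\{p_{jk}(x_1,y_1)p_{jk}(x_2,y_2)
 -2p_{jk}(x_1,y_1)p_{jk}(x_2,y_3)+p_{jk}(x_1,y_2)p_{jk}(x_3,y_4)\bigr\}.
\]
Their test ranks $\hat D_n$ among its values $\hat D_n^{(1)},\ldots,\hat D_n^{(B)}$ under
independent uniform permutations of the $Y_i$. It rejects if
$1+|\{b:\hat D_n^{(b)}\ge\hat D_n\}|\le(1+B)\alpha$.

\section{Upper bounds}\label{Sec:Upper}

Fix an admissible $\M$, and let $K\in\{2,4,8,\ldots\}$ satisfy $K\le n/2$. With
$N:=\lfloor n/(2K)\rfloor$, define block means and their off-diagonal Gram matrix by
\[
 W_a:=\frac1N\sum_{i=(a-1)N+1}^{aN}v(Z_{2i-1},Z_{2i}),\qquad
 G_{ab}:=\langle W_a,W_b\rangle\one_{\{a\ne b\}},\qquad a,b\in[K].
\]
For $w\in[0,1]^K$, put $H(w):=\diag(w)^{1/2}G\diag(w)^{1/2}$. We choose the weights as
follows. Start from the all-ones vector $w=\one$, and repeat these steps while $H(w)\ne0$:
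\begin{enumerate}
\item Let $g\in[0,1]^K$ be the diagonal of the orthogonal projection onto the span of the
eigenvectors of $H(w)$ with eigenvalue $\pm\|H(w)\|_\op$.
\item Replace $w$ by $w-\eta g$, where $\eta:=\min\{w_a/g_a:g_a>0\}$.
\end{enumerate}
Since $g_a=0$ whenever $w_a=0$, each step sets a new weight to zero, so there are at most
$K$ steps. Let $\hat w$ be the last iterate whose coordinates sum to at least $19K/20$, and
let $H:=H(\hat w)$.

Our statistic is the weighted $U$-statistic $\one^TH\one$. Exchanging $Y_{2i-1}$ and
$Y_{2i}$ throughout block $a$ changes the sign of $W_a$, and we will see that it leaves
$\hat w$ unchanged. The permutation p-value over this group of swaps is therefore
\[
 P_K:=2^{-K}\bigl|\bigl\{\sigma\in\{-1,1\}^K:\sigma^TH\sigma\ge\one^TH\one\bigr\}\bigr|.
\]
By Lemma~\ref{Lemma:Chaos}, it satisfies
\begin{equation}\label{Eq:Pbar}
 P_K\le\bar P_K:=\exp\biggl\{-\frac{\max(\one^TH\one,0)^2}{16K\|H\|_\op^2}\biggr\},
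\end{equation}
where $\bar P_K:=1$ if $H=0$. Finally, we set $P^\M:=1\wedge\min_KKP_K$ and reject when
$P^\M\le\alpha$. The only input to this p-value, apart from the data, is $\M$.

All of our results remain true if $P_K$ is replaced by $\bar P_K$. That version needs no
resampling, and only $K$ eigendecompositions of $K\times K$ matrices for each $K$.

\begin{thm}\label{Thm:Power}
Let $\M$ be admissible.
\begin{enumerate}
\item[(i)] Under every product distribution, $\Pb(P^\M\le\alpha)\le\alpha$.
\item[(ii)] There is a universal constant $C$ such that $\Pb_f(P^\M>\alpha)\le\beta$ for
every $f\in\F$ with $\E_f\|V\|^2<\infty$, $D_\M(f)>0$ and
\begin{equation}\label{Eq:Threshold}
 D_\M(f)\ge C\,\frac{\|\Sigma\|_\Fr L^{1/2}+\|\Sigma\|_\op L}{n}.
\end{equation}
\end{enumerate}
\end{thm}

The right-hand side of \eqref{Eq:Threshold} is what the Hanson--Wright inequality would
give if $V$ were Gaussian. Here neither the density nor the basis need be bounded. The idea
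of the proof is that $G$ equals $D_\M(f)(\one\one^T-I)$ plus noise. The noise can have a
very large operator norm, but with probability $1-e^{-cK}$ the norm becomes small after one
per cent of the blocks are deleted. The weights reduce the influence of those blocks
without using their signs, which is why the test remains valid.

To state the minimax consequence, let
\[
 \lambda_\M:=\min(4A,\kappa_\M),\qquad \tau_\M:=\min(4A|\M|,\kappa_\M).
\]

\begin{thm}\label{Thm:Upper}
With $C$ as in Theorem~\ref{Thm:Power}, for all $n,\alpha,\beta$ and $\xi$,
\begin{equation}\label{Eq:Upper}
 \rho^\circ(n,\alpha,\beta,\xi)^2\le\inf_{\M}\biggl[\frac{r^2}{\theta_\M^2}
 +\min\biggl\{\lambda_\M,\
 C\,\frac{(\lambda_\M\tau_\M L)^{1/2}+\lambda_\M L}{n}\biggr\}\biggr].
\end{equation}
More precisely, if $\rho^2$ exceeds the expression in square brackets for an admissible
$\M$, then $\Pb_f(P^\M>\alpha)\le\beta$ for all $f\in\F_\xi^\circ(\rho)$. Moreover, for
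$A\in[1,\infty)$,
\begin{equation}\label{Eq:UpperBKS}
 \rho^*(n,\alpha,\beta,\xi)\lesssim\inf_\M\max\biggl\{\frac r{\theta_\M},\
 \frac{\min(\|h\|_\infty^{1/2},A|\M|^{1/4})L^{1/4}}{n^{1/2}},\
 \frac{AL^{1/2}}{n^{1/2}}\biggr\}.
\end{equation}
\end{thm}

The bound \eqref{Eq:UpperBKS} contains Theorem~2 of BKS. The next result shows that the
gain cannot be obtained by a more careful analysis of their test.

\begin{prop}\label{Prop:USP}
There is a universal constant $C'$ with the following property. Let $\gamma\in(0,1]$ and
$n\gamma^2\ge C'$. Then there are orthonormal bases of $L^2[0,1]$, a singleton $\M$, and a
density $f\le2$ on $[0,1]^2$ with uniform marginals and $D_\M(f)=D(f)/2\ge\gamma^2/4$, such
that the USP test has Type~II error at least $1/(128n\gamma^2)$ for every $\alpha\le1/2$
and every $B$.
\end{prop}

In this example the USP test needs $n\gamma^2\gtrsim1/\beta$, while our test needs only
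$n\gamma^2\gtrsim L$.

\subsection{Discrete case}\label{Sec:Discrete}

Let $\mathcal X=\mathcal Y=\mathbb N$, with counting measures and indicator bases, and let
$\theta\equiv0$. Taking $\M=\mathbb N^2$ gives $\kappa_\M=1$ and $\theta_\M=\infty$. For
$A\in(0,1]$, Theorem~\ref{Thm:Upper} therefore yields
\begin{equation}\label{Eq:Discrete}
 \rho^\circ(n,\alpha,\beta,\xi)^2\lesssim\min\biggl\{A,\frac{(AL)^{1/2}+AL}{n}\biggr\}.
\end{equation}
Thus the problem becomes easier when all cell probabilities are small.

\subsection{Sobolev example}\label{Sec:Sobolev}

Let $\mathcal X=[0,1]^{d_X}$ and $\mathcal Y=[0,1]^{d_Y}$ carry Lebesgue measure. Put
$e_0:=1$, $e_{2i-1}(t):=2^{1/2}\cos(2\pi it)$ and $e_{2i}(t):=2^{1/2}\sin(2\pi it)$. For
$j\in\mathbb N_0^{d_X}$, let $p_j^X:=e_{j_1}\otimes\cdots\otimes e_{j_{d_X}}$, and define
$p_k^Y$ likewise. Given $s_X,s_Y>0$, we use the weights of Corollary~5 of BKS:
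$\theta_{jk}:=\|j\|_1^{s_X}\vee\|k\|_1^{s_Y}$ if $j,k\ne0$, and $\theta_{jk}:=\infty$
otherwise. In the latter case $\delta_{jk}=0$ for every $f$. Write $d:=d_X+d_Y$ and
$s:=d/(d_X/s_X+d_Y/s_Y)$. Define $\varrho=\varrho(n,L,r,A)>0$ by
\begin{equation}\label{Eq:Rate}
 \varrho^2:=\min\biggl[r^2,\ A,\
 r^{\frac{2d}{2s+d}}\Bigl(1\wedge\frac Ln\Bigr)^{\frac{2s}{2s+d}},\
 \max\biggl\{r^{\frac{2d}{4s+d}}\Bigl(\frac{(AL)^{1/2}}{n}\Bigr)^{\frac{4s}{4s+d}},\
 \frac{AL}n\biggr\}\biggr],
\end{equation}
and let $\zeta:=r^{d/(2s+d)}(L/n)^{2s/(2s+d)}$.

\begin{cor}\label{Cor:Sobolev}
In this setting, for all $n,\alpha,\beta,r$ and all $A\in[1,\infty]$,
\[
 \rho^\circ(n,\alpha,\beta,\xi)\lesssim_d\varrho,\qquad
 \rho^*(n,\alpha,\beta,\xi)\lesssim_d\min(A^{1/2}\varrho,\ \varrho+\zeta).
\]
\end{cor}

The first two entries in \eqref{Eq:Rate} describe when the class becomes empty. For fixed
$r,L$ and $A<\infty$, the last entry is eventually the smallest, and gives the familiar
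rate $n^{-2s/(4s+d)}$. For $A=\infty$ the two classes coincide, and the third entry gives
the slower rate $n^{-s/(2s+d)}$.

\section{Adaptation}\label{Sec:Adapt}

Let $(\M_i)$ be a countable family of admissible sets, let $\pi_i>0$ satisfy
$\sum_i\pi_i\le1$, and put $P^{\mathrm{ad}}:=\inf_iP^{\M_i}/\pi_i$. For the Sobolev example
we index the family by $(i_X,i_Y)\in\mathbb N^2$, and take
\begin{equation}\label{Eq:Family}
 \M_{i_Xi_Y}:=\{(j,k):\|j\|_\infty<2^{i_X},\ \|k\|_\infty<2^{i_Y}\},\qquad
 \pi_{i_Xi_Y}:=\frac1{i_X(i_X+1)i_Y(i_Y+1)}.
\end{equation}

\begin{prop}\label{Prop:Adapt}
The test that rejects when $P^{\mathrm{ad}}\le\alpha$ belongs to $\Psi(\alpha)$.
\begin{enumerate}
\item[(i)] Its Type~II error at $f$ is at most $\beta$ if, for some $i$, the hypotheses of
Theorem~\ref{Thm:Power}(ii) hold with $\M=\M_i$ and with $L+\log(1/\pi_i)$ in place of $L$.
\item[(ii)] In the Sobolev example with \eqref{Eq:Family}, there is $C''=C''(d,s_X,s_Y)$
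such that, for all $n,\alpha,\beta,r$ and $A\in[1,\infty]$, its Type~II error is at most
$\beta$ on $\F_\xi^\circ(\rho)$ whenever
\[
 \rho\ge C''\varrho\bigl(n,\ L+\log\log(16+nr^2),\ r,\ A\bigr).
\]
\end{enumerate}
\end{prop}

The test in (ii) uses none of $s_X,s_Y,r,A,\beta$. When these and $\alpha$ are fixed and
$A<\infty$, its separation rate over either class of alternatives is
\begin{equation}\label{Eq:AdaptRate}
 \biggl\{\frac{(\log\log n)^{1/2}}{n}\biggr\}^{2s/(4s+d)}.
\end{equation}
Part (i) applies in any basis. For nested sets with $|\M_i|=2^i$ and
$\pi_i=1/\{i(i+1)\}$, it adds only $O(1+\log\log|\M_i|)$ to $L$.

\section{Lower bounds}\label{Sec:Lower}

We use the random perturbations of \citet{Ingster87}. The usual $\chi^2$ calculation
captures small $\alpha$; to capture small $\beta$, we also bound the Kullback--Leibler
divergence in the opposite direction. We claim no novelty for this method; for lower bounds
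at high confidence in other problems, see \citet{DGKPP} and \citet{Kim26}.

\begin{lemma}\label{Lemma:Lower}
Let $f_0$ be a product density, and let $Q_1,\ldots,Q_M$ be disjoint sets, each of
probability $1/M$ under $f_0$. Suppose that $\phi_l$ takes values in $[-1,1]$, vanishes off
$Q_l$, and has a symmetric distribution under $f_0$. For $\omega\in\{-1,1\}^M$, put
$f_\omega:=f_0(1+t\sum_l\omega_l\phi_l)$. If $\alpha,\beta\le1/3$ and
\begin{equation}\label{Eq:t}
 t^2\le t_0^2:=\min\biggl\{\frac14,\ \frac{L\vee(ML)^{1/2}}{11n}\biggr\},
\end{equation}
then $\inf_{\psi\in\Psi(\alpha)}\max_\omega\E_{f_\omega}(1-\psi)>\beta$.
\end{lemma}

\begin{thm}\label{Thm:Lower}
Let $\alpha,\beta\le1/3$. In the discrete setting of Section~\ref{Sec:Discrete}, the two
sides of \eqref{Eq:Discrete} agree up to universal constants. In the Sobolev setting of
Section~\ref{Sec:Sobolev}, for all $n\in\mathbb N$, $r>0$ and $A\in[2,\infty]$,
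\[
 \rho^*(n,\alpha,\beta,\xi)\ge\rho^\circ(n,\alpha,\beta,\xi)\asymp_{d,s_X,s_Y}\varrho(n,L,r,A).
\]
\end{thm}

In particular, the radius of BKS satisfies $\rho^*\asymp_{d,s_X,s_Y,A}\varrho$ for all
$n$, $r$ and $\alpha,\beta\le1/3$. The constants do not depend on $A$ either if
$\zeta\le\varrho$. By contrast, the Sobolev lower bound in their Proposition~14 is for
fixed error probabilities, and requires the rate to be at most a constant multiple of
$\log^{-1/2}(nr^2)$.

Our last result shows that \eqref{Eq:AdaptRate} is optimal.

\begin{thm}\label{Thm:AdaptLower}
In the Sobolev setting, fix $\alpha,\beta,r$, $A\ge2$ and $0<s_-<s_+<\infty$. There exist
$c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all
$\psi\in\Psi(\alpha)$. For some $s\in[s_-,s_+]$, with $s_X=s_Y=s$ and $\rho$ equal to $c$
times \eqref{Eq:AdaptRate}, there is $f\in\F_\xi^\circ(\rho)$ with $\E_f(1-\psi)>\beta$.
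\end{thm}

\section{Discussion and outlook}\label{Sec:Disc}

The proof of Theorem~\ref{Thm:Power} uses only that $v$ is Hilbert space-valued and changes
sign under a swap. It therefore applies to the Hilbert--Schmidt independence criterion, and
to two-sample testing with equal sample sizes. One may also calibrate over all $n!$
permutations, using $-P^\M$ as the statistic. Given the data, the law of a uniformly
permuted sample is invariant under swaps. By the proof of Theorem~\ref{Thm:Power}(i), the
resulting p-value is then at most $P^\M$, so it inherits our guarantees.

One might hope that \eqref{Eq:Upper} is sharp for every bounded basis, but this is false.
Take Walsh bases on $[0,1]$, and let $r=1$ and $A=2$. Let $\theta_{jk}=1$ for the $n^2$
products $R_i(x)R_1(y)$, $i\in[n^2]$, of Rademacher functions, and let $\theta_{jk}=\infty$
otherwise. The right-hand side of \eqref{Eq:Upper} is then bounded away from zero. However,
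every alternative satisfies $\sum|\delta_{jk}|=\|\Delta_f\|_{L^\infty}\le2$, and so has
$\max\delta_{jk}^2\ge D(f)^2/4$. Applying Proposition~\ref{Prop:Adapt}(i) to the $n^2$
singletons gives $(\rho^\circ)^2\lesssim\{(L+\log n)/n\}^{1/2}$. A formula that is sharp in
every basis must therefore use more information about the basis.

Two questions are left open. First, for the class $\F_\xi$ with $\zeta\gg\varrho$, our
upper and lower bounds can differ by a factor of up to $A^{1/2}$. Second, our numerical
constants are very large. The results identify rates, and we make no claim that the test
improves on the USP test at practical sample sizes.

\section{Proofs of main results}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Power}]
(i) For $\sigma\in\{-1,1\}^K$, perform the swaps in those blocks $a$ with $\sigma_a=-1$.
This preserves the null distribution of the sample, and replaces $G$ by
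$\diag(\sigma)G\diag(\sigma)$. Each $H(w)$ and each of its spectral projections is
conjugated in the same way, which does not alter the diagonal of the projection. By
induction, every iterate $w$ is unchanged. The statistic thus becomes $\sigma^TH\sigma$, so
$P_K$ is a permutation p-value over a group, and $\Pb(P_K\le x)\le x$ for all $x\ge0$.
Since $\sum_K1/K\le1$, a union bound proves (i).

(ii) Write $D:=D_\M(f)=\|\delta\|^2$ and $C_0:=C/40000$. Let $K$ be the power of two in
$[20000L,40000L)$. Then
\begin{equation}\label{Eq:ThresholdK}
 D\ge C_0\bigl(\|\Sigma\|_\Fr K^{1/2}+\|\Sigma\|_\op K\bigr)/n.
\end{equation}
As $\|\Sigma\|_\op\ge D>0$, this gives $n\ge C_0K\ge2K$ if $C_0\ge2$. Hence $K$ is one of
the values used by the test, and $N\ge n/(4K)$.

\emph{Step 1: the noise is small on most blocks.}
Write $W_a=\delta+U_a$. The $U_a$ are independent, identically distributed and centred,
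with covariance $\Gamma\preceq4K\Sigma/n$. By \eqref{Eq:ThresholdK}, both $\|\Gamma\|_\op$
and $K^{-1/2}\|\Gamma\|_\Fr$ are at most $4D/C_0$. We have $G=D(\one\one^T-I)+R$, where
\[
 R_{ab}:=\bigl(\langle\delta,U_a\rangle+\langle\delta,U_b\rangle
 +\langle U_a,U_b\rangle\bigr)\one_{\{a\ne b\}}.
\]
The two linear terms together have $\|\cdot\|_{\infty\to1}$ norm at most
$2K\sum_a|\langle\delta,U_a\rangle|$. Applying Lemma~\ref{Lemma:Cut} to the last term,
\begin{align*}
 \E\|R\|_{\infty\to1}&\le K^2\bigl(2D^{1/2}\|\Gamma\|_\op^{1/2}+4\|\Gamma\|_\op
 +16K^{-1/2}\|\Gamma\|_\Fr\bigr)\\
 &\le K^2D\Bigl(\frac4{C_0^{1/2}}+\frac{80}{C_0}\Bigr)\le\frac{K^2D}{40000},
\end{align*}
provided that the universal constant $C_0$ is large enough.

Grothendieck's factorisation theorem \citep[Theorem~2.1]{Pisier}, whose constant is less
than $2$ over the reals, provides probability vectors $\pi,\pi'$ on $[K]$ such that
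\[
 |x^TRy|\le2\|R\|_{\infty\to1}\Bigl(\sum_a\pi_ax_a^2\Bigr)^{1/2}
 \Bigl(\sum_b\pi_b'y_b^2\Bigr)^{1/2}\qquad\text{for all }x,y\in\mathbb R^K.
\]
Hence $|x^TRx|\le\sum_ac_ax_a^2$, where the numbers
$c_a:=\|R\|_{\infty\to1}(\pi_a+\pi_a')$ sum to $2\|R\|_{\infty\to1}$. Let
\[
 \mathcal N:=\min\bigl\{|S^c|:S\subseteq[K],\ \|R_{SS}\|_\op\le KD/100\bigr\}.
\]
The set $S=\{a:c_a\le KD/100\}$ shows that $\mathcal N\le200\|R\|_{\infty\to1}/(KD)$, and
so $\E\mathcal N\le K/200$. Changing one $U_a$ affects only row and column $a$ of $R$, and
therefore changes $\mathcal N$ by at most one. By the bounded differences inequality
\citep[Theorem~6.2]{BLM},
\[
 \Pb_f(\mathcal N>K/100)\le e^{-K/20000}\le\beta.
\]

\emph{Step 2: the test rejects if $\mathcal N\le K/100$.}
Choose $S$ with $|S^c|\le K/100$ and $\|R_{SS}\|_\op\le KD/100$. Then
$\|G_{SS}\|_\op\le1.01KD$, so Lemma~\ref{Lemma:Filter} gives $\|H\|_\op\le2.02KD$. Let $x$
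and $y$ be the indicator vectors of $S$ and $S^c$. Since
$\sum_{a\in S}\hat w_a^{1/2}\ge\sum_{a\in S}\hat w_a\ge0.94K$,
\[
 x^THx\ge D\{(0.94K)^2-K\}-K\|R_{SS}\|_\op\ge0.87K^2D.
\]
Moreover,
\[
 |\one^TH\one-x^THx|=|y^TH(2x+y)|\le\frac{K^{1/2}}{10}\cdot\|H\|_\op\cdot2K^{1/2}
 \le0.41K^2D.
\]
Thus $\one^TH\one\ge0.46K^2D$, and in particular $\one^TH\one\ge K\|H\|_\op/6>0$. By
\eqref{Eq:Pbar} and the fact that $K\ge20000L$,
\[
 KP_K\le K\bar P_K\le Ke^{-K/576}\le e^{-K/2000}\le\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
For inadmissible $\M$ the expression in \eqref{Eq:Upper} is at least
$r^2/\theta_\M^2+\lambda_\M$ with $\lambda_\M=4A$, and the argument below shows that the
class is empty beyond this value. (In that case $D_\M(f)\le4A$ follows by exhausting $\M$
with finite sets.) So let $\M$ be admissible, and suppose that $\lambda_\M<\infty$, since
otherwise there is nothing to prove.

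Let $f\in\F_\xi^\circ(\rho)$. For a unit vector $u\in\ell^2(\M)$, the function
$\varphi:=\sum u_{jk}p_{jk}$ has unit norm in $L^2(\mu)$, and
\begin{equation}\label{Eq:Four}
 \langle u,V\rangle=\tfrac12\{\varphi(X_1,Y_1)+\varphi(X_2,Y_2)
 -\varphi(X_1,Y_2)-\varphi(X_2,Y_1)\}.
\end{equation}
Each of the four arguments has density $f$ or $f_X\otimes f_Y$, so
$\E_f\langle u,V\rangle^2\le4A$. Also $\|\Sigma\|_\op\le\tr\Sigma\le\kappa_\M$. Hence
\[
 D_\M(f)\le\|\Sigma\|_\op\le\lambda_\M,\qquad\tr\Sigma\le\tau_\M,\qquad
 \|\Sigma\|_\Fr^2\le\lambda_\M\tau_\M.
\]
On the other hand, $D_\M(f)\ge\rho^2-r^2/\theta_\M^2$. If $\rho^2$ exceeds the expression
in square brackets, then either $D_\M(f)>\lambda_\M$, which is impossible, or
Theorem~\ref{Thm:Power}(ii) applies. This proves the claims about $\F_\xi^\circ(\rho)$.

For \eqref{Eq:UpperBKS}, apply \eqref{Eq:Upper} with $A^2$ in place of $A$. It suffices to
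check that $\kappa_\M\le2\|h\|_\infty$. Fix $z=(x,y)$ and $z'=(x',y')$, and take the
alternating sum of $h$ over $(x_2,y_3)\in\{x,x'\}\times\{y,y'\}$. Only the middle term of
$h$ survives, and the result is $-4\sum_{(j,k)\in\M}p_{jk}(x_1,y_1)v_{jk}(z,z')$. This last
sum is therefore at most $\|h\|_\infty$ in absolute value. Half of its alternating sum over
$(x_1,y_1)\in\{x,x'\}\times\{y,y'\}$ equals $\|v(z,z')\|^2$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:USP}]
Put $T:=2n\gamma$, $\epsilon:=1/(2T^2)$ and $O:=[0,\epsilon]$. For large $C'$ we have
$n\epsilon=1/(8n\gamma^2)\le1/2$. Let $q:[0,1]\to\{-1,1\}$ integrate to zero over both $O$
and $O^c$. Let $p:=Tq$ on $O$ and $p:=cq$ on $O^c$, where
$c^2:=1/\{2(1-\epsilon)\}\in[1/2,1]$. Then $p$ and $q$ have unit norm. Extend them to
orthonormal bases, let $\M$ consist of the index of $p\otimes q$, and let
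\[
 f(x,y):=1+\gamma q(x)q(y)\one_{\{x\notin O\}}.
\]
This density has uniform marginals, and $2D_\M(f)=D(f)=\gamma^2(1-\epsilon)$.

Let $\Omega_i$ be the event that $p(X_i)q(Y_i)=-T$ and $X_l\notin O$ for all $l\ne i$.
These events are disjoint, and each has probability
$(\epsilon/2)(1-\epsilon)^{n-1}\ge\epsilon/4$. Condition on $\Omega_1$ and on $Z_1$. The
remaining observations are independent and identically distributed. For them, $p(X)$ and
$q(Y)$ are centred and bounded by one, and their product has mean $c\gamma$. Write
\[
 \hat D_n=(1-4/n)U+(4/n)U',
\]
where $U$ is the USP statistic of $Z_2,\ldots,Z_n$, and $U'$ is the average of
$v(Z_1,Z_{i_2})v(Z_{i_3},Z_{i_4})$ over distinct $i_2,i_3,i_4\ge2$. Their conditional means
are $c^2\gamma^2$ and $(c\gamma-T)c\gamma/2$. So the conditional mean of $\hat D_n$ is at
most $c^2\gamma^2-4c\gamma^2\le-2\gamma^2$.

The kernel of $U$ is bounded and its first projection is $O(\gamma)$, while the kernel of
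$U'$ is $O(T)$. By Hoeffding's variance formula, the conditional variance of $\hat D_n$ is
$O(\gamma^2/n+1/n^2+T^2/n^3)=O(\gamma^2/n)$. For large $C'$, Chebyshev's inequality shows
that $\hat D_n\le-\gamma^2$ with conditional probability at least $1/2$. Therefore
\[
 \Pb_f(\hat D_n\le-\gamma^2)\ge n\epsilon/8=1/(64n\gamma^2).
\]

In the proof of their Theorem~2, BKS show that $\E_f\hat D_n^{(1)}=0$ and
$\mathrm{Var}_f(\hat D_n^{(1)})\lesssim A^8|\M|/n^2$, when $n\ge16$ and $f,f_X,f_Y$ are
bounded by $A\ge1$. If the test rejects at level $\alpha\le1/2$ while
$\hat D_n\le-\gamma^2$, then at least half of the $\hat D_n^{(b)}$ are below $-\gamma^2$.
By the Markov and Chebyshev inequalities, this has probability $O\{(n\gamma^2)^{-2}\}$,
which is at most $1/(128n\gamma^2)$ for large $C'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Sobolev}]
For $m\ge1$ and $x\in(0,r^2]$, define
\[
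 \nu(m):=\min\biggl\{A,\ m\Bigl(1\wedge\frac Ln\Bigr),\
 \frac{(AmL)^{1/2}\vee AL}{n}\biggr\},\qquad m_x:=(r^2/x)^{d/(2s)}.
\]
The two entries of \eqref{Eq:Rate} that involve fractional powers are the solutions $x$ of
$m_x(1\wedge L/n)=x$ and $(Am_xL)^{1/2}/n=x$. Since $m_x$ decreases in $x$, it follows that
\begin{equation}\label{Eq:Balance}
 \nu(m_{\varrho^2})\ge\varrho^2,\qquad\text{with equality if }\varrho<r.
\end{equation}
Given $m\ge1$, let $i_X,i_Y$ be the smallest positive integers for which $2^{i_Xs_X}$ and
$2^{i_Ys_Y}$ are at least $m^{s/d}$. Let $\M(m)$ be the corresponding set in
\eqref{Eq:Family}. Then $\theta_{\M(m)}\ge m^{s/d}$ and $|\M(m)|\le2^dm$. As
$|p_{jk}|\le2^{d/2}$, we have $\kappa_{\M(m)}\lesssim_dm$. Hence the expression in square
brackets in \eqref{Eq:Upper} is $\lesssim_dr^2m^{-2s/d}+\nu(m)$.

If $\varrho<r$, take $m=m_{\varrho^2}$ to obtain $\rho^\circ\lesssim_d\varrho$. If
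$\varrho=r$, use instead that $D(f)\le S_\theta(f)\le r^2$, so that both classes are empty
for $\rho>r$. Replacing $A$ by $A^2$ multiplies $\varrho^2$ by at most $A$, so also
$\rho^*\lesssim_dA^{1/2}\varrho$.

It remains to show that $\rho^*\lesssim_d\varrho+\zeta$. Let $x:=\varrho^2\vee\zeta^2$; as
above, we may assume that $x<r^2$. Put $m:=m_x$ and $\M:=\M(m)$. Then $\nu(m)\le x$ by
\eqref{Eq:Balance}, and $mL^2/n^2\le x$ by the definition of $\zeta$. We claim that
\begin{equation}\label{Eq:Claim}
 \min\bigl\{mL/n,\ \{(AmL)^{1/2}\vee AL\}/n\bigr\}\le x.
\end{equation}
If $L\ge n$, then $mL/n\le mL^2/n^2\le x$. If $L<n$, then \eqref{Eq:Claim} follows from
$\nu(m)\le x$ unless $A\le x$. In that case $AL/n\le x$ and
$(AmL)^{1/2}/n\le(AmL^2/n^2)^{1/2}\le x$, so the claim again holds.

Let $f\in\F_\xi(\rho)$. Write $\Phi:=(p_{jk})_{(j,k)\in\M}$ and
$\Sigma[\varphi]:=\int\varphi\,\Phi\Phi^Td\mu$. By \eqref{Eq:Four},
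\[
 \Sigma\preceq2\Sigma[f]+2\Sigma[f_X\otimes f_Y]\preceq4\Sigma[f]+2\Sigma[|\Delta_f|].
\]
The matrix $\Sigma[f]$ has operator norm $\lesssim_dA\wedge m$ and trace $\lesssim_dm$. By
the inequality $2|ab|\le a^2+b^2$ and orthonormality,
\[
 \|\Sigma[|\Delta_f|]\|_\Fr^2
 =\iint\langle\Phi(z),\Phi(z')\rangle^2|\Delta_f(z)\Delta_f(z')|\,dz\,dz'
 \le\int\Delta_f^2\|\Phi\|^2\,d\mu\lesssim_dmD(f).
\]
With \eqref{Eq:Claim} and $mL^2/n^2\le x$, this shows that the right-hand side of
\eqref{Eq:Threshold} is $\lesssim_dx+\{xD(f)\}^{1/2}$. Since $D_\M(f)\ge D(f)-x$,
Theorem~\ref{Thm:Power} applies once $\rho^2/x$ exceeds a constant depending only on $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Adapt}]
Under the null, a union bound gives $\Pb(P^{\mathrm{ad}}<\alpha')\le\alpha'$ for every
$\alpha'>\alpha$, which proves validity. Part (i) is Theorem~\ref{Thm:Power} at level
$\alpha\pi_i$.

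For (ii), put $L_+:=L+\log\log(16+nr^2)$, and define $\varrho_+$ and $\nu_+$ using $L_+$ in
place of $L$. We may assume that $\varrho_+<r$. Every entry in \eqref{Eq:Rate} is at least
$r^2\wedge n^{-1}$, so $m:=m_{\varrho_+^2}$ satisfies $m^{2s/d}\le1+nr^2$. The indices of
$\M(m)$ are therefore $\lesssim_{s_X,s_Y}\log(16+nr^2)$, and its weight $\pi$ satisfies
$L+\log(1/\pi)\lesssim_{s_X,s_Y}L_+$. Now apply Theorem~\ref{Thm:Upper} to $\M(m)$ at level
$\alpha\pi$. As in the previous proof, the expression in square brackets is
$\lesssim_{d,s_X,s_Y}r^2m^{-2s/d}+\nu_+(m)=2\varrho_+^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Lower}]
Let $\Pb_0$ be the law of the sample under $f_0$, and let $\bar\Pb$ be the uniform mixture
of its laws under the $f_\omega$. We first show that
\begin{equation}\label{Eq:KL}
 \KL(\bar\Pb\|\Pb_0)\vee\KL(\Pb_0\|\bar\Pb)\le\min(nt^2,n^2t^4/M)\le L/11.
\end{equation}
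The second inequality follows from \eqref{Eq:t}. Put $b_l:=\int\phi_l^2f_0\,d\mu\le1/M$.
For independent uniform $\omega,\omega'$,
\[
 1+\chi^2(\bar\Pb\|\Pb_0)=\E\Bigl(1+t^2\sum_lb_l\omega_l\omega_l'\Bigr)^n
 \le\cosh^M(nt^2/M).
\]
Since $\KL\le\log(1+\chi^2)$ and $\log\cosh x\le\min(|x|,x^2/2)$, this bounds the first
divergence.

For the second, let $I_l:=\{i:Z_i\in Q_l\}$, and define $y_i$ for $i\in I_l$ by
$\tanh y_i=t\phi_l(Z_i)$. Then $|y_i|\le1.1|t|$. Under $\Pb_0$, conditionally on the sets
$I_l$, the $y_i$ are independent and symmetric. Since $1\pm\tanh y=e^{\pm y}/\cosh y$,
\[
 -\log\frac{d\bar\Pb}{d\Pb_0}=\sum_{l=1}^M
 \Bigl\{\sum_{i\in I_l}\log\cosh y_i-\log\cosh\sum_{i\in I_l}y_i\Bigr\}.
\]
This is at most $\sum_iy_i^2/2\le nt^2$. Moreover, the $l$th summand vanishes if
$|I_l|\le1$. If $|I_l|\ge2$, then the bounds $x^2/2-x^4/12\le\log\cosh x\le x^2/2$ show
that its conditional mean is at most
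\[
 \frac1{12}\E\Bigl\{\Bigl(\sum_{i\in I_l}y_i\Bigr)^4\Bigm|I_l\Bigr\}
 \le\frac{|I_l|^2(1.1t)^4}{4}\le|I_l|(|I_l|-1)t^4.
\]
As $\sum_l\E\{|I_l|(|I_l|-1)\}=n(n-1)/M$, we obtain \eqref{Eq:KL}.

Suppose that the conclusion of the lemma fails. By the data processing inequality and the
continuity of the binary divergence $\kl$, we then have
$\KL(\Pb_0\|\bar\Pb)\ge\kl(2/3,\beta)$ and $\KL(\bar\Pb\|\Pb_0)\ge\kl(2/3,\alpha)$. For
$x\le1/3$, we have $\kl(2/3,x)\ge\frac15\log(1/x)$: this holds at $x=1/3$, and the left-hand
side has derivative at least $1/2$ with respect to $\log(1/x)$. So one of the two
divergences is at least $L/10$, contradicting \eqref{Eq:KL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Only the lower bounds remain to be proved.

\emph{Discrete case.} Let $M:=\lceil1/(2A)\rceil\asymp1/A$, and let $f_0$ be uniform on
$\{1,2\}\times[2M]$. Let $\phi_l(x,y):=(-1)^{x+y}$ on $Q_l:=\{1,2\}\times\{2l-1,2l\}$, and
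take $t=t_0$. Each $f_\omega$ has the same marginals as $f_0$, and $f_\omega\le A$. Also
$D(f_\omega)=t_0^2/(4M)$, which is of the same order as the right-hand side of
\eqref{Eq:Discrete}. Lemma~\ref{Lemma:Lower} gives the result.

\emph{Sobolev case.} Fix $\phi\in C_c^\infty(0,1)$ with $\|\phi\|_\infty=1$ and
$\phi(1-x)=-\phi(x)$, and put $b:=\|\phi\|_2^{2d}\le1$. Partition $\mathcal X$ into cubes of
side $1/J_X$ and $\mathcal Y$ into cubes of side $1/J_Y$. This gives
$m':=J_X^{d_X}J_Y^{d_Y}$ product cells. Choose $M$ of them, $Q_1,\ldots,Q_M$, whose union is
a product set. Let $f_0$ be uniform on this union, where it takes the value $a:=m'/M$. Let
$\phi_l$ be $\phi^{\otimes d}$, translated and rescaled to $Q_l$. The conditions of
Lemma~\ref{Lemma:Lower} hold, and each $f_\omega$ has the same marginals as $f_0$. Thus, for
$0<t\le1/2$,
\[
 \Delta_{f_\omega}=at\sum_l\omega_l\phi_l,\qquad D(f_\omega)=abt^2,\qquad
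 \max(\|f_\omega\|_\infty,\|f_0\|_\infty)\le3a/2.
\]
Let $q\ge s_X\vee s_Y$ be an integer. The function $\Delta_{f_\omega}$ is smooth and
periodic, and the $\phi_l$ have disjoint supports. By Parseval's identity, for each
$i\in[d_X]$,
\[
 \sum_{j,k}j_i^{2q}\delta_{jk}^2\le\|\partial_{x_i}^q\Delta_{f_\omega}\|_2^2
 =J_X^{2q}\frac{\|\phi^{(q)}\|_2^2}{\|\phi\|_2^2}D(f_\omega).
\]
Combining this with $\|j\|_1^{2s_X}\le J_X^{2s_X}\{1+(\|j\|_1/J_X)^{2q}\}$, and arguing in
the same way for $k$, we find that
\begin{equation}\label{Eq:Smooth}
 S_\theta(f_\omega)\lesssim_{d,q}(J_X^{2s_X}+J_Y^{2s_Y})D(f_\omega).
\end{equation}

We now choose the parameters. Let $m:=m_{\varrho^2}$, $J_X:=\lceil m^{s/(ds_X)}\rceil$ and
$J_Y:=\lceil m^{s/(ds_Y)}\rceil$. Then $m'\ge m$, and \eqref{Eq:Smooth} gives
$S_\theta(f_\omega)\le C_1m^{2s/d}D(f_\omega)$ with $C_1=C_1(d,s_X,s_Y)$. Put
$a_0:=\min(A/2,m)$ and $M_0:=m'/a_0\in[1,m']$. If $M_0\le J_X^{d_X}$, use
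$\lceil M_0\rceil$ cubes in $\mathcal X$ and one in $\mathcal Y$. Otherwise, use all of the
cubes in $\mathcal X$ and $\lceil M_0/J_X^{d_X}\rceil$ in $\mathcal Y$. In both cases
$M\in[M_0,2M_0]$, so $a\in[a_0/2,a_0]$ and $3a/2\le A$.

Finally, let $t^2:=\min\{t_0^2,\varrho^2/(C_1ab)\}$. Then
$S_\theta(f_\omega)\le m^{2s/d}\varrho^2=r^2$. Since $aM^{1/2}=(am')^{1/2}$,
\[
 at_0^2\gtrsim\min\biggl\{a_0,\ \frac{a_0L\vee(a_0mL)^{1/2}}n\biggr\}
 \gtrsim\nu(m)\ge\varrho^2,
\]
where we considered the two possible values of $a_0$ and used \eqref{Eq:Balance}. Hence
$D(f_\omega)\gtrsim_{d,s_X,s_Y}\varrho^2$, and Lemma~\ref{Lemma:Lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:AdaptLower}]
Put $\ell:=\log\log n$. For $i\in\mathbb N$, define $s_i$ by
$2^{i(2s_i+d/2)}=n/\ell^{1/2}$. The set $I:=\{i:s_i\in[s_-,s_+]\}$ has cardinality of order
$\log n$. For $i\in I$, use the preceding construction with $J_X=J_Y=2^i$ and with all
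$M_i:=2^{id}$ cells, so that $f_0=1$. Take
\[
 t_i^2:=\epsilon2^{-2is_i}=\epsilon(M_i\ell)^{1/2}/n
 =\epsilon(\ell^{1/2}/n)^{4s_i/(4s_i+d)}.
\]
By \eqref{Eq:Smooth} with $q=\lceil s_+\rceil$, we can choose $\epsilon\in(0,1/4]$,
depending only on $d,s_+$ and $r$, so that all of the resulting densities $f_{i,\omega}$
satisfy $S_\theta(f_{i,\omega})\le r^2$ for $s_X=s_Y=s_i$. They also have
$D(f_{i,\omega})=bt_i^2$, so they belong to the required classes with
$c:=(b\epsilon)^{1/2}$.

Let $i\le i'$, fix $\omega$, and write $\Delta:=f_{i,\omega}-1$. The bumps $\phi_l'$ at
level $i'$ are orthogonal, with squared norms at most $1/M_{i'}$. Bessel's inequality gives
$\sum_l\langle\Delta,\phi_l'\rangle^2\le t_i^2/M_{i'}$. Averaging over a uniform $\omega'$,
\[
 \E\langle f_{i,\omega},f_{i',\omega'}\rangle^n
 \le\E\exp\Bigl(nt_{i'}\sum_l\omega_l'\langle\Delta,\phi_l'\rangle\Bigr)
 \le\exp\Bigl(\frac{n^2t_i^2t_{i'}^2}{2M_{i'}}\Bigr)
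 \le\exp\bigl(2^{-|i-i'|}\ell/2\bigr),
\]
where the last step uses $d\ge2$. Let $\bar\Pb$ be the law of the sample when $i$ is
uniform on $I$ and, given $i$, the vector $\omega$ is uniform. Since $e^{xy}-1\le ye^x$ for
$x\ge0$ and $y\in[0,1]$,
\[
 \chi^2(\bar\Pb\|\Pb_0)\le\frac1{|I|^2}\sum_{i,i'\in I}2^{-|i-i'|}e^{\ell/2}
 \le\frac{3(\log n)^{1/2}}{|I|}\to0.
\]
For large $n$, the total variation distance between $\bar\Pb$ and $\Pb_0$ is therefore less
than $1-\alpha-\beta$. Every $\psi\in\Psi(\alpha)$ then has Type~II error greater than
$\beta$ at some $f_{i,\omega}$.
\end{proof}

\section{Auxiliary results}\label{Sec:Aux}

\begin{lemma}\label{Lemma:Cut}
Let $U_1,\ldots,U_K$ be independent, identically distributed, centred and square integrable
random elements of a separable Hilbert space, with covariance $\Gamma$. Let
$Q_{ab}:=\langle U_a,U_b\rangle\one_{\{a\ne b\}}$. Then
\[
 \E\|Q\|_{\infty\to1}\le4K^2\|\Gamma\|_\op+16K^{3/2}\|\Gamma\|_\Fr.
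\]
\end{lemma}

\begin{proof}
Let $(\sigma_a)$ be independent Rademacher variables, independent of the $U_a$. For a fixed
bounded set $\mathcal U$ and $I\subseteq[K]$, symmetrisation and the contraction principle
\citep[Lemma~11.4 and Theorem~11.6]{BLM} give
\begin{equation}\label{Eq:Sym}
 \E\sup_{u\in\mathcal U}\sum_{a\in I}|\langle u,U_a\rangle|
 \le K\sup_{u\in\mathcal U}\|\Gamma^{1/2}u\|
 +2\E\sup_{u\in\mathcal U}\Bigl\langle u,\sum_{a\in I}\sigma_aU_a\Bigr\rangle.
\end{equation}
Fix $I$, and let $\mathcal U_I:=\{\sum_{a\in I}x_aU_a:x\in\{-1,1\}^I\}$. Then
$\|Q_{II^c}\|_{\infty\to1}=\max_{u\in\mathcal U_I}\sum_{b\notin I}|\langle u,U_b\rangle|$.
Condition on $(U_a)_{a\in I}$ and apply \eqref{Eq:Sym} to $\mathcal U_I$ and $I^c$. This
yields
\[
 \E\|Q_{II^c}\|_{\infty\to1}\le K\,\E\max_{u\in\mathcal U_I}\|\Gamma^{1/2}u\|
 +2\sum_{a\in I}\E\Bigl|\Bigl\langle U_a,\sum_{b\notin I}\sigma_bU_b\Bigr\rangle\Bigr|.
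\]
Each inner product in the final sum has second moment at most $K\|\Gamma\|_\Fr^2$. Next,
\[
 \max_{u\in\mathcal U_I}\|\Gamma^{1/2}u\|
 =\sup_{\|u\|\le1}\sum_{a\in I}|\langle\Gamma^{1/2}u,U_a\rangle|.
\]
Applying \eqref{Eq:Sym} to the image of the unit ball under $\Gamma^{1/2}$ bounds the
expectation of this quantity by
\[
 K\|\Gamma\|_\op+2\E\Bigl\|\Gamma^{1/2}\sum_{a\in I}\sigma_aU_a\Bigr\|
 \le K\|\Gamma\|_\op+2K^{1/2}\|\Gamma\|_\Fr.
\]
Hence $\E\|Q_{II^c}\|_{\infty\to1}\le K^2\|\Gamma\|_\op+4K^{3/2}\|\Gamma\|_\Fr$. Since $Q$
has zero diagonal, it is four times the average over all $I\subseteq[K]$ of the matrices
$(Q_{ab}\one_{\{a\in I,b\notin I\}})$. The triangle inequality finishes the proof.
\end{proof}

\begin{lemma}\label{Lemma:Filter}
Let $G$ be a symmetric $K\times K$ matrix. If $|S^c|\le K/100$ and
$\|G_{SS}\|_\op\le\Lambda$, then the weights of Section~\ref{Sec:Upper} satisfy
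$\|H(\hat w)\|_\op\le2\Lambda$.
\end{lemma}

\begin{proof}
Consider an iterate $w$ with $\gamma:=\|H(w)\|_\op>2\Lambda$, and a unit eigenvector $x$ of
$H(w)$ with eigenvalue $\pm\gamma$. From $\pm\gamma x_S=H(w)_{SS}x_S+H(w)_{SS^c}x_{S^c}$ we
get
\[
 \gamma\|x_S\|\le\Lambda\|x_S\|+\gamma\|x_{S^c}\|.
\]
Thus $\|x_S\|\le2\|x_{S^c}\|$, and so $\|x_{S^c}\|^2\ge1/5$. Summing over an orthonormal
basis of such eigenvectors gives $\sum_{a\notin S}g_a\ge\frac15\sum_ag_a$. In other words,
at least one fifth of the weight removed at this step comes from $S^c$.

The procedure ends with $H(w)=0$, so there is a first iterate $w'$ with
$\|H(w')\|_\op\le2\Lambda$. The total weight removed in reaching $w'$ is at most
$5|S^c|\le K/20$. Hence $\hat w$ is $w'$ or a later iterate. Decreasing the weights cannot
increase $\|H(w)\|_\op$, which proves the lemma.
\end{proof}

The last lemma is an explicit form of the Hanson--Wright inequality.

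\begin{lemma}\label{Lemma:Chaos}
Let $H\ne0$ be a symmetric $K\times K$ matrix with zero diagonal, and let $\sigma$ be
uniform on $\{-1,1\}^K$. For $u\in[0,1]$,
\[
 \Pb\bigl(\sigma^TH\sigma\ge uK\|H\|_\op\bigr)\le e^{-Ku^2/16}.
\]
\end{lemma}

\begin{proof}
The matrix $B:=I+H/\|H\|_\op$ has eigenvalues $\nu_a\in[0,2]$ that sum to $K$. Let
$g\sim N(0,I_K)$ be independent of $\sigma$. For $x\in[0,1/4)$,
\[
 \E e^{x\sigma^TB\sigma}=\E e^{(2x)^{1/2}g^TB^{1/2}\sigma}\le\E e^{xg^TBg}
 =\prod_a(1-2x\nu_a)^{-1/2}\le(1-4x)^{-K/4},
\]
where the last step uses the convexity of $\nu\mapsto-\log(1-2x\nu)$ on $[0,2]$. The event
in question is $\{\sigma^TB\sigma\ge(1+u)K\}$. Markov's inequality with $x=u/\{4(1+u)\}$
bounds its probability by $\exp[-K\{u-\log(1+u)\}/4]$, and $u-\log(1+u)\ge u^2/4$ on
$[0,1]$.
\end{proof}

\end{document}
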